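\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\te}{\widetilde\eta}
\DeclareMathOperator{\curl}{curl}

\title{A remark on scaling laws and the dissipation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flandoli, Gubinelli, Hairer and Romito showed that if the second order structure function obeys a power law with exponent below $2$, then the dissipation length is at most a constant times the lower end of the scaling range. A short direct proof is given. It uses only Parseval's identity and the comparison of a chord with its arc. It gives an explicit constant, and shows that at least half of the dissipation takes place at high wave numbers. The consequences for stochastic Navier--Stokes equations in 2D and 3D are recovered. Finally, the same inequalities show that the three conditions proposed by those authors are all equivalent to the K41 law.
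\end{abstract}

\section{Introduction}

Kolmogorov's 1941 theory (K41, see \cite{Kol,Frisch}) predicts that the mean square velocity increment of a turbulent fluid over a distance $r$ is of order $r^{2/3}$, down to a length $\eta$ at which viscosity takes over. Flandoli, Gubinelli, Hairer and Romito \cite{FGHR,FGHR2} turned this prediction into a definition. Their main general result, \cite[Theorem 2.2]{FGHR}, says that such a law is possible only if dissipation acts on lengths no larger than a multiple of $\eta$. This note gives a simpler proof of that theorem.

The motivating example is the stochastic Navier--Stokes equation
\begin{equation}\label{NS}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\sum_m h_m(x)\dot\beta_m(t),\qquad \operatorname{div}u=0,
\end{equation}
on the torus $\cT=\mathbb R^d/\mathbb Z^d$, $d=2,3$, with fixed forcing and $\nu\to0$. The theorem itself concerns any measures in the class $\cP$ of homogeneous, discretely isotropic laws described below. Writing $\mu[\,\cdot\,]$ for expectation and $e_1,\dots,e_d$ for the coordinate vectors, we set
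\[
S_2^\mu(r)=\mu\big[\|u(re_1)-u(0)\|^2\big],\qquad
Z(\mu)=\mu\Big[\int_\cT\|Du\|^2dx\Big],\qquad
Y(\mu)=\mu\Big[\int_\cT\|D^2u\|^2dx\Big].
\]
For $\mu\ne\delta_0$ the \emph{dissipation length} is $\theta(\mu)=\sqrt{Z(\mu)/Y(\mu)}$, which is $0$ if $Y(\mu)=\infty$. The mean dissipation rate is $\epsilon=\nu Z(\mu)$, and the Kolmogorov length is $\eta=\nu^{3/4}\epsilon^{-1/4}$.

We consider sets $\cM\subset\cP\times(0,\infty)$ whose sections $\cM_\nu=\{\mu:(\mu,\nu)\in\cM\}$ are non-empty for small $\nu$.

\begin{definition}[\cite{FGHR}]\label{def}
The set $\cM$ obeys a \emph{scaling law} with exponent $\alpha\in(0,2)$ and length $\te:\cM\to(0,\infty)$ if
\begin{equation}\label{law}
C_1r^\alpha\le S_2^\mu(r)\le C_2r^\alpha
\qquad\text{for }\ C_3\,\te(\mu,\nu)\le r\le R_0(\nu)\,\te(\mu,\nu),
\end{equation}
whenever $\nu<\nu_0$ and $\mu\in\cM_\nu$. Here $C_2\ge C_1>0$ and $C_3,\nu_0>0$ are constants, and $R_0>C_3$ is a non-increasing function with $R_0(\nu)\to\infty$ as $\nu\to0$. The \emph{K41 law} is the case $\alpha=2/3$, $\te=\eta$.
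\end{definition}

We prove the following.
\begin{itemize}
\item Under any scaling law, $\theta\le C\te$ uniformly for small $\nu$ (Theorem \ref{main}). This is the theorem of \cite{FGHR}, with the same hypotheses and an explicit $C$.
\item As in \cite{FGHR}, it follows that the 2D equation and the Stokes equation obey no scaling law, and that K41 in 3D requires strong vortex stretching.
\item Conditions A, B and C of \cite{FGHR} are each equivalent to K41 (Theorem \ref{equiv}). That paper proves K41 $\Leftrightarrow$ A and C $\Rightarrow$ A $\Rightarrow$ B. Whether these conditions hold for \eqref{NS} in 3D is not addressed here.
\end{itemize}

The proof in \cite{FGHR} first shows that $S_2^\mu(r)$ is comparable to $Z(\mu)r^2$ for $r\le\theta/4d$. This is done by a second order Taylor expansion of the field, justified by an appendix of three lemmas on mollified measures. The theorem then follows by contradiction along a sequence of measures. We do not study the range $r\lesssim\theta$ at all. Instead we read \eqref{law} at two distances. The lower bound at the smaller one says that the total dissipation is large, and the upper bound at the larger one says that the low modes dissipate little. So the high modes account for at least half, and Chebyshev's inequality concludes. No expansion, regularisation or limit is needed.

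The ingredients are not new. The use of two distances comes from \cite{FGHR}. So does the interpretation of $\theta^{-2}$ as a mean square wave number, offered there as a heuristic. Fourier bounds like those of Lemma \ref{chord} appear in \cite[Section 3.2]{FGHR} for another purpose. The lower one is a form of the classical truncation inequality for characteristic functions \cite{Loeve}. Similar splittings into high and low modes give the energy spectrum of the Burgers equation in the work of Boritchev and Kuksin, see \cite[Section 3.3]{Kuksin}. We know of no other proof of the theorem. Our comparisons and statement numbers refer to the preprint \cite{FGHR}, not to the journal version \cite{FGHR2}.

The rest of this section fixes notation. Section \ref{general} contains the whole proof of the main theorem, and Section \ref{appl} its applications. Section \ref{iff} treats the equivalent conditions.

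\subsection{Function spaces}

Let $H$ be the space of divergence free, mean zero fields in $L^2(\cT;\mathbb R^d)$. We write $u(x)=\sum_k\hat u(k)e^{ik\cdot x}$, where $k$ always runs over $2\pi\mathbb Z^d\setminus\{0\}$. Tensors carry the Euclidean norm. Fields in the Sobolev space $H^2$ are continuous, and their point values are Borel functions of $u\in H$. We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on $d$ and $\alpha$.

\subsection{The measures}

The class $\cP$ consists of the Borel probability measures $\mu$ on $H$ such that $\mu(H\cap H^2)=1$, $Z(\mu)<\infty$, and $\mu$ is invariant under translations and under $u\mapsto R^{-1}u(R\,\cdot)$ for every rotation $R$ permuting the coordinate axes.

For $\mu\in\cP$ put $E_k=\mu[\|\hat u(k)\|^2]$. The symmetries give, for each $j$,
\[
S_2^\mu(r)=\mu\Big[\int_\cT\|u(x+re_j)-u(x)\|^2dx\Big].
\]
Summing over $j$ and using Parseval's identity, we obtain
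\begin{equation}\label{parseval}
d\,S_2^\mu(r)=\sum_k\Phi(rk)E_k,\qquad Z(\mu)=\sum_k|k|^2E_k,\qquad Y(\mu)=\sum_k|k|^4E_k,
\end{equation}
where $\Phi(\xi)=\sum_{j=1}^d|e^{i\xi_j}-1|^2$. All terms are non-negative, so sums and expectations may be exchanged even if $Y(\mu)=\infty$. The function $S_2^\mu$ is continuous, so it does not matter whether the endpoints are included in \eqref{law}.

\section{Necessary conditions for a scaling law}

\subsection{General measures}\label{general}

\begin{lemma}\label{chord}
For all $\mu\in\cP$ and $r>0$,
\[
\frac4{\pi^2}\sum_{|k|\le\pi/r}|k|^2E_k\ \le\ \frac{d\,S_2^\mu(r)}{r^2}\ \le\ Z(\mu).
\]
\end{lemma}

\begin{proof}
The chord $|e^{ix}-1|=2|\sin(x/2)|$ is at most $|x|$, and it is at least $2|x|/\pi$ when $|x|\le\pi$. Hence $\frac4{\pi^2}|\xi|^2\mathbf 1_{|\xi|\le\pi}\le\Phi(\xi)\le|\xi|^2$. Insert this in \eqref{parseval}.
\end{proof}

\begin{theorem}\label{main}
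Let $\cM$ obey the scaling law \eqref{law}, and set $K=\big(\pi^2C_2/(2C_1)\big)^{1/(2-\alpha)}$. If $\nu<\nu_0$ and $R_0(\nu)\ge KC_3$, then every $\mu\in\cM_\nu$ satisfies
\[
\theta(\mu)\le\frac{\sqrt2}{\pi}\,KC_3\,\te(\mu,\nu).
\]
In particular,
\[
\limsup_{\nu\to0}\ \sup_{\mu\in\cM_\nu}\frac{\theta(\mu)}{\te(\mu,\nu)}<\infty .
\]
\end{theorem}

\begin{proof}
Let $r=C_3\te(\mu,\nu)$. Since $K>1$, the bounds \eqref{law} hold at both $r$ and $Kr$. The right half of Lemma \ref{chord}, at $r$, gives
\begin{equation}\label{total}
Z(\mu)\ge d\,C_1r^{\alpha-2}>0.
\end{equation}
The left half, at $Kr$, together with the choice of $K$, gives
\begin{equation}\label{low}
\sum_{|k|\le\pi/(Kr)}|k|^2E_k\le\frac{\pi^2}4\,d\,C_2(Kr)^{\alpha-2}=\frac12\,d\,C_1r^{\alpha-2}\le\frac12Z(\mu).
\end{equation}
Therefore
\[
Y(\mu)\ge\Big(\frac\pi{Kr}\Big)^2\sum_{|k|>\pi/(Kr)}|k|^2E_k\ge\Big(\frac\pi{Kr}\Big)^2\frac{Z(\mu)}2,
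\]
that is, $\theta(\mu)\le\sqrt2Kr/\pi$. The last assertion follows because $R_0(\nu)\to\infty$.
\end{proof}

\begin{remark}
Inequality \eqref{low} says more than the theorem. The bound on $\theta$ concerns the second moment of the distribution $|k|^2E_k/Z(\mu)$. It could be produced by a thin tail, and it is empty when $Y(\mu)=\infty$. Inequality \eqref{low} bounds the \emph{median} of this distribution from below, whether or not $Y(\mu)$ is finite.
\end{remark}

\begin{example}
The power of $C_2/C_1$ in the theorem cannot be lowered. For small $\nu$, let $\mu_\nu\in\cP$ be a centred Gaussian measure with $E_k=|k|^{-d-\alpha}\mathbf 1_{|k|\le1/\nu}$. Then \eqref{parseval} gives $\theta(\mu_\nu)\asymp\nu$. Lemma \ref{chord} and the bound $\Phi(\xi)\le|\xi|^2\wedge4d$ give
\[
S_2^{\mu_\nu}(r)\asymp r^\alpha\min\{1,(r/\nu)^{2-\alpha}\}\qquad(0<r\le1/4).
\]
Given $M\ge1$, take $\te=\nu/M$, $C_3=1$ and $R_0(\nu)=M/(4\nu)$. Then \eqref{law} holds with $C_2/C_1\asymp M^{2-\alpha}$, while $\theta/\te\asymp M$.
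\end{example}

We record two consequences for use with equation \eqref{NS}.

\begin{corollary}\label{tozero}
Under any scaling law, $\sup_{\mu\in\cM_\nu}\theta(\mu)\to0$ as $\nu\to0$.
\end{corollary}

\begin{proof}
By periodicity $S_2^\mu$ vanishes at the integers, so the interval in \eqref{law} contains none of them. Hence $\te(\mu,\nu)<1/(R_0(\nu)-C_3)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{k41}
Under the K41 law there is $c>0$ such that, for all small $\nu$ and all $\mu\in\cM_\nu$,
\[
Y(\mu)\ge c\,\epsilon^{3/2}\nu^{-5/2}\qquad\text{and}\qquad\epsilon\ge c.
\]
\end{corollary}

\begin{proof}
The theorem gives $Y(\mu)\ge cZ(\mu)\eta^{-2}$, which is the first bound. Inequality \eqref{total} reads $\epsilon/\nu\ge d\,C_1C_3^{-4/3}\epsilon^{1/3}/\nu$ with $\epsilon>0$, which gives the second.
\end{proof}

\subsection{The stochastic Navier--Stokes equations}\label{appl}

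These applications are those of \cite[Section 2.2]{FGHR}. Besides the results above, they use only the standard balance relations.

\subsubsection{The forcing}

In \eqref{NS} the $\beta_m$ are independent Brownian motions, and each $h_m\in H$ involves a single pair of wave vectors $\pm k$. We assume that the law of the forcing has the symmetries defining $\cP$, and that
\[
B_0=\sum_m\int_\cT\|h_m\|^2dx>0,\qquad B_1=\sum_m\int_\cT\|Dh_m\|^2dx<\infty.
\]

\subsubsection{Dimension two and the linear equation}

For $d=2$, every invariant measure of \eqref{NS} satisfies the energy and enstrophy balances
\begin{equation}\label{balance}
2\nu Z(\mu)=B_0,\qquad 2\nu Y(\mu)=B_1,
\end{equation}
see \cite{KS} and \cite[Theorem 2.2]{KS2}. For the Stokes equation, that is \eqref{NS} without $(u\cdot\nabla)u$, each mode is an Ornstein--Uhlenbeck process. Thus $2\nu|k|^2E_k=\sum_m\|\hat h_m(k)\|^2$, and \eqref{balance} holds for both $d=2$ and $d=3$.

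\begin{theorem}
No family of invariant measures in $\cP$ of the 2D equation \eqref{NS}, or of the Stokes equation, obeys a scaling law.
\end{theorem}

\begin{proof}
By \eqref{balance}, $\theta^2=B_0/B_1$ for every $\nu$. This is incompatible with Corollary \ref{tozero}.
\end{proof}

\subsubsection{Dimension three}

Let $\cM^G$ be the set of pairs $(\mu,\nu)$ such that $\mu\in\cP$ is a weak limit on $H$ of invariant measures $\mu_n\in\cP$ of the Galerkin truncations of \eqref{NS} to $|k|\le2\pi N_n$, with $N_n\to\infty$. Write
\[
V(u)=\int_\cT\big\langle\tfrac12(Du+Du^T)\curl u,\ \curl u\big\rangle\,dx
\]
for the vortex stretching. It\^o's formula for the energy and enstrophy of the finite dimensional system gives
\begin{equation}\label{gal}
\nu Z(\mu_n)\le B_0/2,\qquad \nu Y(\mu_n)\le\mu_n[V]+B_1/2.
\end{equation}
Both $Z$ and $Y$ are lower semicontinuous under weak convergence, being suprema of integrals of bounded continuous functions.

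\begin{corollary}
If $\cM\subset\cM^G$ obeys the K41 law, there is $c'>0$ such that
\[
\liminf_n\mu_n[V]\ge c'\epsilon^{3/2}\nu^{-3/2}
\]
for all small $\nu$, all $\mu\in\cM_\nu$ and all sequences $\mu_n\to\mu$ as above.
\end{corollary}

\begin{proof}
By \eqref{gal} and Corollary \ref{k41}, the left side is at least $\nu Y(\mu)-B_1/2\ge c\,\epsilon^{3/2}\nu^{-3/2}-B_1/2$. Since $\epsilon\ge c$, the last term is absorbed for small $\nu$.
\end{proof}

\section{Conditions equivalent to K41}\label{iff}

Following \cite[Section 3]{FGHR}, in this section K41 means \eqref{law} with $\alpha=2/3$ and $\te=\nu^{3/4}$.

\begin{remark}
For $\cM\subset\cM^G$ this agrees with Definition \ref{def}. Indeed, $\epsilon\le B_0/2$ by \eqref{gal}, and either version of the law bounds $\epsilon$ from below by \eqref{total}. So under either version $\eta/\nu^{3/4}$ stays between two positive constants.
\end{remark}

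Given $(\mu,\nu)\in\cM$ and $L=1/r>0$, consider the field $L^{1/3}u(\cdot/L)$ on the torus of side $L$, and attach to it the viscosity $\tilde\nu=\nu L^{4/3}$. The reason is that $L^{1/3}u(L^{-2/3}t,x/L)$ solves \eqref{NS} with viscosity $\tilde\nu$, forcing profiles $h_m(\cdot/L)$ and Brownian motions $L^{1/3}\beta_m(L^{-2/3}t)$. This change of variables is invertible and sends the mode $k$ to $rk$, so it commutes with Galerkin truncation. It therefore maps $\cM^G$ onto the auxiliary family of \cite{FGHR}. Our arguments apply to any $\cM$.

Three quantities are attached to the rescaled field:
\[
a(r)=r^{-2/3}S_2^\mu(r),\qquad
b(r)=r^{-2/3}\sum_k(|rk|^2\wedge1)E_k,\qquad
\ell(r)=r^{-2/3}\sum_{|rk|\le1/2}|rk|^2E_k.
\]
The first is its mean square increment at distance one. The second is the enstrophy of its low modes plus the energy of its high modes. The third is the enstrophy of its modes below $1/2$.

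An \emph{admissible region} is a set $\{(\tilde\nu,L):\tilde\nu<\tilde\nu_0,\ L>\tilde R_0(\tilde\nu)\}$, where $\tilde R_0:(0,\tilde\nu_0]\to[1,\infty)$ is strictly decreasing and tends to infinity at $0$. The conditions of \cite{FGHR} ask for constants $C>c>0$ such that, for all $(\mu,\nu)\in\cM$ and $r$ with $(\tilde\nu,L)$ in some admissible region,
\[
\text{(A)}\quad c\le a\le C,\qquad\qquad
\text{(B)}\quad c\le b\le C,\qquad\qquad
\text{(C)}\quad c\le\ell\le b\le C.
\]

\subsection{The range of validity}

K41 and (A) impose the same inequality, so only their ranges have to be compared.

\begin{lemma}\label{range}
Put $s=r\nu^{-3/4}$. For any property of $(\mu,\nu,r)$, with $(\mu,\nu)\in\cM$, the following are equivalent.
\begin{itemize}
\item[(i)] It holds on a range $\nu<\nu_0$, $C_3\le s\le R_0(\nu)$ as in Definition \ref{def}.
\item[(ii)] It holds on an admissible region.
\item[(iii)] There is $s_0>0$ such that, for each $s_1>s_0$, it holds for $s\in[s_0,s_1]$ and all $\nu$ below a threshold depending only on $s_1$.
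\end{itemize}
\end{lemma}

\begin{proof}
We have $\tilde\nu=s^{-4/3}$ and $L=s^{-1}\nu^{-3/4}$. Statement (i) implies (iii) because $R_0\to\infty$. Statement (ii) implies (iii) with any $s_0>\tilde\nu_0^{-3/4}$, because on $[s_0,s_1]$ we have $\tilde R_0(\tilde\nu)\le\tilde R_0(s_1^{-4/3})$ while $L\ge s_1^{-1}\nu^{-3/4}$.

Assume (iii). Choose $\nu_1>\nu_2>\dots\to0$ so that the property holds for $s\in[s_0,s_0+n]$ and $\nu\le\nu_n$. For (i), take $\nu_0=\nu_1$, $C_3=s_0$ and $R_0=s_0+n$ on $(\nu_{n+1},\nu_n]$. For (ii), take $\tilde\nu_0=s_0^{-4/3}$ and
\[
\tilde R_0(s^{-4/3})=1+s+s_0^{-1}\nu_n^{-3/4}\qquad\text{for }s_0+n-1\le s<s_0+n.
\]
For such $s$, the inequality $L>\tilde R_0(\tilde\nu)$ forces $\nu=(sL)^{-4/3}<\nu_n$.
\end{proof}

\subsection{High and low modes}

\begin{theorem}\label{equiv}
For any $\cM$, the K41 law and Conditions (A), (B), (C) are equivalent.
\end{theorem}

\begin{proof}
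K41 is equivalent to (A) by Lemma \ref{range}. For the rest we use the form (iii). In that form, a bound valid at $r$ is also valid throughout $[r,Kr]$ for any fixed $K\ge1$, after lowering the threshold on $\nu$.

(A) $\Rightarrow$ (B). We use the averaging argument of \cite{FGHR}. The function $x\mapsto\int_1^2|e^{i\lambda x}-1|^2d\lambda$ is continuous and positive for $x\ne0$. It behaves like $7x^2/3$ at $0$ and tends to $2$ at infinity. Hence $\int_1^2\Phi(\lambda\xi)\,d\lambda\asymp|\xi|^2\wedge1$, and \eqref{parseval} gives $b(r)\asymp\int_1^2a(\lambda r)\,d\lambda$.

(B) $\Rightarrow$ (C). For $K\ge1$ we have $|K\xi|^2\wedge1\le K^2|\xi|^2\mathbf 1_{|\xi|\le1/2}+4(|\xi|^2\wedge1)$. Summing against $E_k$ with $\xi=rk$ yields
\[
K^{2/3}b(Kr)\le K^2\ell(r)+4b(r).
\]
With $K^{2/3}=5C/c$, Condition (B) gives $\ell(r)\ge CK^{-2}$. The inequality $\ell\le b$ always holds.

(C) $\Rightarrow$ (A). Lemma \ref{chord} and the bound $\Phi(\xi)\le4d(|\xi|^2\wedge1)$ give $\frac4{\pi^2d}\,\ell\le a\le4b$.
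\end{proof}

\end{document}
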